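\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}

\title[A short proof of a Steane-like enlargement]{Stabilizer quantum codes from a Steane-like enlargement: a short proof and a sharper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stabilizer codes; Steane enlargement; Symplectic duality; Minimum distance}

\begin{document}

\begin{abstract}
A short proof of the Steane-like enlargement of Galindo, Hernando and Ruano is given. It uses no generator or parity check matrices and treats all finite fields at once. The resulting distance bound equals the original one for binary codes, and is never worse and sometimes better for the other fields.
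\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

A quantum computer can only run algorithms such as Shor's \cite{shor} if its states are protected from noise. Stabilizer codes offer this protection, and they can be designed with classical linear codes; see \cite{crss} for the binary theory and \cite{AK,kkk} for arbitrary finite fields. Steane \cite{steane} showed that the dimension of a binary code from the CSS construction can be increased while keeping control of its distance. His bound was refined in \cite{cel}, and his procedure was carried over to all finite fields by Hamada \cite{ham} and by Ling, Luo and Xing \cite{llx}. Galindo, Hernando and Ruano \cite{ghr} then gave a version that starts from two different classical codes. That version is the subject of this note.

Let $q$ be a prime power. An $[[n,k,d]]_q$ {\it stabilizer code} is a $q^k$-dimensional joint eigenspace of a commutative group of generalized Pauli operators on $\mathbb{C}^{q^n}$, with minimum distance $d$. We write $\wt$ for the Hamming weight on $\F_q^n$ and $C^\perp$ for the Euclidean dual of a code $C$. The {\it symplectic product} on $\F_q^{2n}$ is $(\bu|\bv)\cdot_s(\bu'|\bv')=\bu\cdot\bv'-\bv\cdot\bu'$, and $S^{\perp_s}$ is the corresponding dual of a subspace $S$. The {\it symplectic weight} $\w(\bu|\bv)$ counts the positions $i$ with $(u_i,v_i)\neq(0,0)$. The only result we quote without proof is the usual passage from linear spaces to quantum codes, on which \cite{ghr} also relies.

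\begin{teo}\label{symp}
\cite{AK}, \cite[Theorem 13]{kkk} Let $S\subseteq\F_q^{2n}$ be a linear subspace of dimension $n+k$, $k>0$, with $S^{\perp_s}\subseteq S$. Then there is an $[[n,k,d]]_q$ stabilizer code, where $d$ is the least symplectic weight of a word in $S\setminus S^{\perp_s}$.
\end{teo}

The enlargement to be proved is the following.

\begin{teo}\label{old}
\cite[Theorem 3]{ghr} Suppose that $C_1,\hat C_1,D\subseteq\F_q^n$ are linear codes satisfying
\[
C_1^\perp\subseteq\hat C_1,\qquad (C_1+\hat C_1)\cap D=\{\bz\},\qquad \dim D\geq2.
\]
Put $C_2=C_1+D$, $\hat C_2=\hat C_1+D$ and $C_3=C_1+\hat C_1+D$. Write $[n,k_i,d_i]$ and $[n,\hat k_i,\hat d_i]$ for the parameters of $C_i$ and $\hat C_i$. Then there is an $[[n,k_2+\hat k_1-n,\geq\min\{d_1,\hat d_1,M\}]]_q$ stabilizer code, where
\[
M=\begin{cases}
\lceil (d_2+\hat d_2+d_3)/2\rceil & \text{if } q=2,\\
d_3+\lceil \max\{d_2,\hat d_2\}/q\rceil & \text{if } q>2.
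\end{cases}
\]
\end{teo}

The only earlier proof known to us is in the appendix of \cite{ghr}. It defines a space $S$ by means of a matrix whose existence is quoted from \cite{steane,ham}. To obtain $S^{\perp_s}\subseteq S$, it builds a parity check matrix for $S$, using a common completion of two other parity check matrices and two matrix inversions. It then bounds the weights by one argument for $q=2$ and by another, based on an inequality from \cite{ham}, for $q>2$.

We keep the space $S$, which goes back to Steane, and shorten the verification. The dual of $S$ is never computed, because $S$ contains $C_1\times\hat C_1$ and this smaller space already contains its own dual. A single count replaces both weight arguments.

The tools are known. That dual containment passes to larger spaces is a standard observation. Our count is the inequality half of an identity of Ling, Luo and Xing \cite[Lemma 2.4]{llx}, whose binary case underlies \cite{steane}. Galindo, Hernando and Matsumoto \cite[Section 2]{ghm} applied that identity to quasi-cyclic codes and obtained a bound of the same shape as ours. Multiplication in an extension field is a familiar example of a linear map without eigenvalues. It appears, for instance, in the recent paper \cite{ghs}, which weakens the hypotheses of Steane's enlargement in another direction. Our contribution is to show that these three facts, each checked below in a few lines, make up a complete proof of Theorem \ref{old} and improve its bound.

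Section \ref{secproof} proves the next statement and deduces Theorem \ref{old} from it. Section \ref{secex} evaluates the bound on the examples of \cite{ghr}. The appendix, which is not needed for the proof, records a version with relative distances.

\begin{teo}\label{new}
Under the hypotheses of Theorem \ref{old}, and for every $q$, there is an $[[n,k_2+\hat k_1-n,\geq\min\{d_1,\hat d_1,N\}]]_q$ stabilizer code, where
\[
N=\left\lceil\frac{d_2+\hat d_2+(q-1)d_3}{q}\right\rceil .
\]
\end{teo}

\section{Steane-like enlargement: one proof for all finite fields}\label{secproof}

This section contains the whole argument.

\subsection{Proof of Theorem \ref{new}}
Let $m=\dim D\geq2$. Identify $D$ with $\F_{q^m}$ as an $\F_q$-vector space, and let $A:D\to D$ be multiplication by an element $\alpha\in\F_{q^m}\setminus\F_q$. For each $\lambda\in\F_q$, the map $A-\lambda$ is multiplication by $\alpha-\lambda\neq0$, so it is injective. Define
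\[
S=\{(\bc+\bx\,|\,\hat\bc+A\bx)\;:\;\bc\in C_1,\ \hat\bc\in\hat C_1,\ \bx\in D\}.
\]

{\it Dimension.} As $C_1\cap D=\{\bz\}$, a word of $S$ determines $\bc$ and $\bx$, and hence $\hat\bc$. Thus $\dim S=k_1+m+\hat k_1=k_2+\hat k_1$. This exceeds $n$, since $C_1^\perp\subseteq\hat C_1$ gives $k_1+\hat k_1\geq n$.

{\it Duality.} We have $C_1\times\hat C_1\subseteq S$. Also $C_1^\perp\subseteq\hat C_1$ and, taking duals, $\hat C_1^\perp\subseteq C_1$. Therefore
\[
S^{\perp_s}\subseteq(C_1\times\hat C_1)^{\perp_s}=\hat C_1^\perp\times C_1^\perp\subseteq C_1\times\hat C_1\subseteq S.
\]

{\it Weight.} Let $(\bu|\bv)=(\bc+\bx\,|\,\hat\bc+A\bx)$ be a nonzero word of $S$. If $\bx=\bz$, then $\bu\in C_1$ and $\bv\in\hat C_1$, so $\w(\bu|\bv)\geq\min\{d_1,\hat d_1\}$. If $\bx\neq\bz$, consider the $q+1$ words
\begin{equation}\label{words}
\bu\in C_2,\qquad \bv\in\hat C_2,\qquad \bv-\lambda\bu\in C_3\quad(0\neq\lambda\in\F_q).
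\end{equation}
None of them is zero, because their $D$-components in $C_3=(C_1+\hat C_1)\oplus D$ are $\bx$ and $(A-\lambda)\bx$, $\lambda\in\F_q$. At a position $i$ with $u_i=v_i=0$ they all vanish. At any other position at least one of them vanishes, namely $\bu$ if $u_i=0$ and $\bv-(v_i/u_i)\bu$ if not, so at most $q$ are nonzero there. Counting their nonzero entries gives
\begin{equation}\label{count}
q\,\w(\bu|\bv)\;\geq\;\wt(\bu)+\sum_{\lambda\in\F_q}\wt(\bv-\lambda\bu)\;\geq\; d_2+\hat d_2+(q-1)d_3 .
\end{equation}
Hence $\w(\bu|\bv)\geq N$, and Theorem \ref{symp} provides the required code. \qed

\subsection{Proof of Theorem \ref{old}}
For $q=2$ we have $N=M$. For $q>2$, the inclusions $C_2,\hat C_2\subseteq C_3$ give $\min\{d_2,\hat d_2\}\geq d_3$. Thus
\[
d_2+\hat d_2+(q-1)d_3\geq\max\{d_2,\hat d_2\}+qd_3,
\]
and so $N\geq M$. \qed

\begin{rem}
{\rm The inequality $N\geq M$ can be strict. The values $q=3$, $d_2=\hat d_2=3$ and $d_3=2$ give $N=4$ and $M=3$.}
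\end{rem}

\section{Some quantum codes}\label{secex}

In \cite[Section 3.1]{ghr} the enlargement is applied twice, to subfield-subcodes of $J$-affine variety codes and their duals. Table \ref{tab} lists the classical parameters reported there, which we have not recomputed, and the output of Theorem \ref{new}. Both quantum codes of that paper are recovered from the same formula. We claim no new records.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c|c|c|c|c|c|c||}
\hline\hline
$q$ & $n$ & $k_2$ & $\hat k_1$ & $d_1$ & $\hat d_1$ & $d_2$ & $\hat d_2$ & $d_3$ & $N$ & Stabilizer code\\
\hline\hline
2 & 127 & 99 & 91 & 12 & 12 & 8 & 8 & 7 & 12 & $[[127,63,\geq12]]_2$\\
\hline
4 & 63 & 55 & 53 & 6 & 6 & 5 & 4 & 4 & 6 & $[[63,45,\geq6]]_4$\\
\hline\hline
\end{tabular}
\caption{Theorem \ref{new} applied to the linear codes of \cite{ghr}}
\label{tab}
\end{table}

\section*{Appendix}

Hamada's enlargement \cite{ham} is stated with minimum weights of set differences, which can exceed minimum distances. The proof above yields this refinement as well. For $X\subseteq\F_q^n$, let $\wt(X)$ be the least Hamming weight of a word in $X$.

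\begin{pro}\label{rel}
Theorem \ref{new} remains true when $d_1$, $\hat d_1$, $d_2$, $\hat d_2$ and $d_3$ are replaced, respectively, by
\[
\wt(C_1\setminus\hat C_2^\perp),\ \ \wt(\hat C_1\setminus C_2^\perp),\ \ \wt(C_2\setminus C_1),\ \ \wt(\hat C_2\setminus\hat C_1),\ \ \wt\big(C_3\setminus(C_1+\hat C_1)\big).
\]
\end{pro}

\begin{proof}
Keep the notation of Section \ref{secproof}. By Theorem \ref{symp}, only the words $(\bu|\bv)\in S\setminus S^{\perp_s}$ matter. Since $S\subseteq C_2\times\hat C_2$, we have $\hat C_2^\perp\times C_2^\perp\subseteq S^{\perp_s}$. So, if $\bx=\bz$, then $\bu\in C_1\setminus\hat C_2^\perp$ or $\bv\in\hat C_1\setminus C_2^\perp$. If $\bx\neq\bz$, the words in (\ref{words}) have nonzero $D$-components and thus lie outside $C_1+\hat C_1$. Hence (\ref{count}) holds with the new values.
\end{proof}

\begin{rem}
{\rm Let $C^\perp\subseteq C\subseteq C'$ be linear codes, where $k=\dim C$ and $k'=\dim C'\geq k+2$. Take $C_1=\hat C_1=C$ and let $D$ be a complement of $C$ in $C'$. Proposition \ref{rel} gives a stabilizer code with parameters
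\[
\Big[\Big[n,\ k+k'-n,\ \geq\min\Big\{\wt(C\setminus C'^\perp),\ \Big\lceil\tfrac{q+1}{q}\,\wt(C'\setminus C)\Big\rceil\Big\}\Big]\Big]_q .
\]
Because $C'^\perp\subseteq C$, we have $\wt(C'\setminus C)\geq\wt(C'\setminus C'^\perp)$. Hamada's theorem, in the form quoted in \cite[Theorem 2]{ghr}, follows.}
\end{rem}

\end{document}
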